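\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title{Explicit equivariant quantization on coadjoint orbits\\ of $O(N,\C)$ and $Sp(N,\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We quantize the closure of every coadjoint orbit of the orthogonal and symplectic groups by explicit generators and relations. The relations say that a generating function of quantum minors has no poles after division by certain differential operators in four variables, one for each column of the Jordan form.
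\end{abstract}

\section{Introduction}

Let $G$ be $O(N,\C)$ or $Sp(N,\C)$, and let $\g$ be its Lie algebra, identified with $\g^*$ by the trace form. Let $\U$ be the $t$-adically completed enveloping algebra of $\g$ with the bracket multiplied by $t$. It quantizes the Lie--Poisson bracket on $\g^*$. Our problem is to restrict this quantization to coadjoint orbits by explicit relations.

A quantization on an orbit $O$ will mean a $G$-stable two-sided ideal $I\subset\U$ such that $\U/I$ is flat over $\C[[t]]$ and reduces at $t=0$ to the algebra $\C[\bar O]$ of polynomial functions on the closure of $O$. Such a quotient is an equivariant deformation along the Kirillov--Kostant--Souriau bracket. It is explicit if generators of $I$ are given by closed formulas.

Donin and Mudrov \cite{DM} found such formulas for the semisimple orbits of $GL(n,\C)$, within a two-parameter family equivariant under the quantum group. Oshima \cite{O} treated all orbits of $GL(n,\C)$ by quantizing elementary divisors. Outside type $A$ there is no two-parameter family on $\g^*$, \cite{D}. The one-parameter problem remains, and formulas have been available only for special classes of orbits.

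We solve it for \emph{every} orbit of $G$ (Theorem \ref{main}). The orbit need not be semisimple and its closure need not be normal. It may also be rigid, that is, not induced from a proper Levi subalgebra. For nilpotent orbits one can put $t=1$, which gives explicit generators of an ideal in $U(\g)$ whose associated graded is the ideal of $\bar O$.

The construction goes as follows. Classically, the Jordan form of $X\in\g$ is detected by divisibility of the minors of $z-X$, and of some Pfaffians, by polynomials in $z$. Each column of the Young diagram of an eigenvalue contributes a factor. We collect quantum minors into a single $\U$-valued function $\Delta$. It depends on two $2\times2$ matrices $b$ and $p$, one symmetric and the other skew, with $z^2=-\det(bp)$. We then replace these matrices by the operators
$$
T=b+\tfrac t2\,\partial_p,\qquad T'=p+\tfrac t2\,\partial_b,
$$
which obey the canonical commutation relations. To each column we attach an operator built from $T$ and $T'$. The relations of the quantum orbit say that $\Delta$ has no poles after the operators of the first several columns are applied.

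Flatness is proved by removing columns one at a time. For the eigenvalue zero, a column is removed by a Howe dual pair. For the other eigenvalues, it is removed by parabolic induction. The key step is an exact formula for the transformation of $\Delta$ in each case.

For the symplectic group, the first relation fits in one line. Let $L$ be the matrix of generators of $\U$, and let $\theta_1,\theta_2$ be vectors with anticommuting coordinates. Put $f=(\theta_1,L\theta_2)$ and $r^2=(\theta_1,\theta_2)^2-(\theta_1,\theta_1)(\theta_2,\theta_2)$. On an orbit of matrices of rank $d<N$ we get
\begin{equation}\label{example}
\prod_{l=0}^{d}\Bigl(f+\bigl(l-\tfrac d2\bigr)t\,r\Bigr)=0 .
\end{equation}
At $t=0$ this says that the minors of size $d+1$ vanish. For $d=1$ it is the quadratic relation of the Joseph ideal.

The closest earlier works are those of Brylinski and Protsak. Brylinski \cite{Br} quantized the closures of classical nilpotent orbits using the model of Kraft and Procesi \cite{KP}. Her algebras are given as quantum Hamiltonian reductions rather than by relations. Protsak \cite{P} transferred ideals along dual pairs and found generators for small nilpotent orbits, which come from the zero orbit by a single transfer. The use of dual pairs below is taken from these works. For the minimal orbit, generators go back to Garfinkle \cite{G}.

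Oda and Oshima \cite{OO} described annihilators of scalar generalized Verma modules by minimal polynomials, under conditions on the highest weight. As in \cite{O,OO}, we test annihilation by the Harish-Chandra projection. Mudrov \cite{M} quantized semisimple conjugacy classes of classical groups with Levi stabilizers. The calculus of quantum minors in an exterior algebra is in the style of Itoh and Umeda \cite{IU}.

Section \ref{sCl} prepares the classical limit. Published generators of orbit ideals outside type $A$ cover special families, see \cite{JS}, so we prove the statement that we need. Section \ref{sGen} introduces $\Delta$ and the operators. Section \ref{sCol} contains the two transformation formulas. The quantum orbits are constructed in Section \ref{sQO}.

\section{Classical equations of orbits}\label{sCl}

\subsection{Minors and Pfaffians}

Let $V=\C^N$ carry a non-degenerate form with $(u,v)=\ep(v,u)$, $\ep=\pm1$, and let $G$ be its isometry group. Orbits of $G$ in $\g$ are determined by the Jordan form.

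For $X\in\g$ put $\chi(z)=\det(z-X)$, and let $K$ be the Gram matrix of the form $(u,(z-X)^{-1}v)$. Its skew part $K^-=\frac12(K-K^{\top})$ corresponds to the operator $X(z^2-X^2)^{-1}$ if $\ep=1$, and to $z(z^2-X^2)^{-1}$ if $\ep=-1$.

Write $M_j$ for the product of $\chi$ with any $j\times j$ minor of $K$. Write $P_j$ for the product of $\chi$ with any principal $2j\times2j$ Pfaffian of $K^-$. In particular, $M_0=P_0=\chi$. All of these are linear combinations of minors of $z-X$, hence polynomials in $z$.

Fix $X_0\in\g$ with orbit $O$. Put $d_i=\operatorname{rk}X_0^i$, and let $m$ be the least index with $d_m=d_{m+1}$. The form $(u,v)_i=(u,X^iv)$ has sign $\ep(-1)^i$. We call $i$ \emph{orthogonal} or \emph{symplectic} according as this sign is $1$ or $-1$.

Choose one eigenvalue $\mu$ from each pair $\pm\mu\neq0$. Let $a_1(\mu)\geq a_2(\mu)\geq\dots$ be the column lengths of its Young diagram, so that $a_1(\mu)+\dots+a_i(\mu)=\dim\ker(X_0-\mu)^i$.

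Consider the following conditions, for all $j\geq0$. For $1\leq i\leq m$,
\begin{equation}\label{zero}
\left.\begin{array}{ll}
z^{d_i-N+ij}M_j,& i\text{ orthogonal},\\
z^{d_i-N+(i-1)j}P_j,& i\text{ symplectic},
\end{array}\right\}\quad\text{has no pole at }z=0 .
\end{equation}
For each chosen $\mu$ and each column number $i$,
\begin{equation}\label{nonzero}
(z-\mu)^{ij-a_1(\mu)-\dots-a_i(\mu)}M_j\quad\text{has no pole at }z=\mu .
\end{equation}

\begin{propn}\label{classical}
Let $B$ be a quotient of $\C[\g]$ over which the generic element $X$ satisfies \eqref{zero} and \eqref{nonzero}. Then every polynomial vanishing on $O$ is zero in $B$.
\end{propn}

The rest of this section is the proof.

\subsection{Nilpotent orbits}

Suppose $d_m=0$. Taking $i=m$ and $j=0$ gives $\chi=z^N$ over $B$. Hence $X$ is nilpotent and $\Tr X^k=0$ for $k\geq1$.

Let $\Omega$ be a matrix over $B((z))$ whose minors of all sizes have poles of order at most $d\geq0$. By the Cauchy--Binet and Laplace expansions, this property survives multiplication by matrices over $B[[z]]$ and addition of such matrices. The same holds for Pfaffians of skew matrices, under congruence and addition. Since $z^k-X^k$ is divisible by $z-X$, condition \eqref{zero} therefore gives:
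\begin{itemize}
\item[$(*)$] The minors of $(u,(z-X)^{-1}v)_i$ for orthogonal $i$, and the Pfaffians of $(u,(z^2-X^2)^{-1}v)_i$ for symplectic $i$, have poles of order at most $d_i$.
\end{itemize}

For symplectic $i$, let $F=\C$ with the standard form and put $n_i=d_i/2$. For orthogonal $i$, let $F=\C^2$ with a symplectic form and put $n_i=d_i$. In both cases, the product of $(\cdot,\cdot)_i$ with the form on $F$ is an alternating form $\omega$ on $B\otimes V\otimes F$.

\begin{lemma}\label{poles}
Let $c(y)=\sum_{k\geq1}c_ky^k$ be a polynomial with $c_k\in\operatorname{End}F$ and $c_k^*=(-1)^kc_k$. Then the Pfaffians of the form $\omega\bigl(w,(\zeta+c(X))^{-1}w'\bigr)$ have poles of order at most $n_i$ in $\zeta$.
\end{lemma}
\begin{proof}
The Laurent coefficients are polynomial in the $c_k$, so we may take $c$ generic.

For symplectic $i$ we have $c(y)=h(y^2)$ with $h'(0)\neq0$. Put $\zeta=-h(s)$, so that $s$ is a local parameter. Then $(\zeta+c(y))^{-1}$ differs from $-h'(s)^{-1}(s-y^2)^{-1}$ by a power series in $s$ and $y^2$. Apply $(*)$ with $s=z^2$.

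For orthogonal $i$, the coefficient $c_k$ is scalar for even $k$ and traceless for odd $k$. We may assume $\det c_1\neq0$. Diagonalizing the odd part of $c$, divided by $y$, over $\C[[y^2]]$ gives
$$
c(y)=-h(y)e_+(y)-h(-y)e_-(y).
$$
Here $e_\pm$ are complementary idempotents of rank one, even in $y$, and $h(0)=0\neq h'(0)$. Put $\zeta=h(z)$. Modulo power series in $z$ and $y$,
$$
(\zeta+c(y))^{-1}\equiv\frac1{h'(z)}\Bigl(\frac{e_+(z)}{z-y}+\frac{e_-(z)}{z+y}\Bigr).
$$
In a basis of $F[[z]]$ adapted to $e_\pm(z)$, the right-hand side yields a block antidiagonal skew matrix. Up to a unit, one block is the Gram matrix of $(u,(z-X)^{-1}v)_i$. The non-zero Pfaffians are minors of this block, so $(*)$ applies.
\end{proof}

Let $V_0=V$, and let $V_i$ be a space of dimension $d_i$ with a non-degenerate form of sign $\ep(-1)^i$. Put $\mathcal M=\bigoplus_{i=1}^m\Hom(V_{i-1},V_i)$. Let $H$ be the product of the isometry groups of $V_1,\dots,V_m$.

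\begin{thm}[{\cite[Theorem 5.3]{KP}}]\label{KP}
The equations $A_iA_i^*=A_{i+1}^*A_{i+1}$, $1\leq i<m$, generate a radical ideal in $\C[\mathcal M]$. The map $A\mapsto A_1^*A_1$ takes their zero set onto $\bar O$.
\end{thm}

View $A_i\in V_{i-1}\otimes V_i$ as an edge with legs at the vertices $i-1$ and $i$. A \emph{diagram} consists of finitely many edges, a perfect matching of the legs at each vertex $i\geq1$, and a vector of $V$ at each leg at the vertex $0$. It can be evaluated by contraction on any chain of maps between spaces with forms of the right signs, whatever their dimensions.

By the first fundamental theorem of invariant theory \cite{DP}, diagrams span $\C[\mathcal M]^H$. By the second, the linear relations among them are spanned by those valid in all dimensions and by the following \emph{dimension relations}. At an orthogonal vertex $i$, one takes the determinant of the pairings between two sets of $d_i+1$ legs. At a symplectic vertex, one takes the Pfaffian of the pairings among $d_i+2$ legs. The other legs are matched arbitrarily.

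We evaluate diagrams on a second chain. Let $\tilde X$ be an invertible element of the Lie algebra of $\tilde V=V\oplus V$. Place $\tilde V$ with the form $(u,\tilde X^iv)$ at the vertex $i$, and let all $A_i$ be the identity. Then $A_i^*=\tilde X$, so the equations of Theorem \ref{KP} hold.

A diagram is a union of paths and cycles. Its value is therefore, up to sign, a product of factors $(v,\tilde X^kv')$ with $k\geq0$ and $\Tr\tilde X^k$ with $k\geq1$. This is a polynomial in $\tilde X$. Substituting $\tilde X=X\oplus0$ defines a linear map $\rho$ from diagrams to $B$.

\begin{lemma}
The map $\rho$ kills the dimension relations.
\end{lemma}
\begin{proof}
At an orthogonal vertex, write the determinant as a Pfaffian on $\tilde V\otimes\C^2$. In both cases the relation is then a Pfaffian of $\omega$ on $2n_i+2$ distinguished legs.

Follow the path from such a leg. If it ends at the vertex $0$, it contributes a vector $w$ obtained from $V\otimes F$ by a power of $\tilde X$. If it ends at another distinguished leg, it contributes a bivector $\beta$. Identify the bivector $x\wedge y$ with the $\omega$-self-adjoint operator $y\,\omega(x,\cdot)-x\,\omega(y,\cdot)$. Then $\beta=c(\tilde X)$ with $c$ as in Lemma \ref{poles}; there is no constant term because the path has positive length.

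Thus the value of the relation is a polynomial multiple of
$$
\Pf(w_1\wedge\dots\wedge w_{2l}\wedge\beta_1\wedge\dots\wedge\beta_r),\qquad l+r=n_i+1,
$$
where $\Pf$ is the linear functional on the even exterior algebra defined by $\omega$. By polarization we may assume that all $\beta_k$ equal $\beta=c(\tilde X)$. As formal series in $\beta$,
$$
\Pf(w_1\wedge\dots\wedge w_{2l}\wedge e^\beta)=\det(1+\beta)^{1/2}\,\Pf\bigl(\omega(w_a,(1+\beta)^{-1}w_b)\bigr).
$$
Indeed, a generic $\beta$ splits the space into orthogonal planes, and on a plane the identity is immediate.

Over $B$ the determinant equals $1$, since the traces vanish. The part of degree $r$ in $\beta$ is then the coefficient of $\zeta^{-l-r}$ in $\Pf\bigl(\omega(w_a,(\zeta+c(X))^{-1}w_b)\bigr)$. It is zero by Lemma \ref{poles}.
\end{proof}

So $\rho$ descends to a linear map $\C[\mathcal M]^H\to B$. By complete reducibility and the first fundamental theorem, the invariants in the ideal of Theorem \ref{KP} are spanned by diagrams with one insertion of $A_iA_i^*-A_{i+1}^*A_{i+1}$. These vanish on the second chain, so $\rho$ kills them.

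If $f$ vanishes on $O$, then $f(A_1^*A_1)$ is such an invariant, and $\rho$ sends it to $f(X)$. This proves Proposition \ref{classical} for nilpotent orbits.

\subsection{Arbitrary eigenvalues}

We use Weyman's theorem \cite{W}, conjectured by Tanisaki \cite{T}. Consider a nilpotent orbit in $gl(n,\C)$ with columns $a_1\geq a_2\geq\dots$. Its ideal is generated by the conditions that the minors of size $n-j$ of $z-X$ be divisible by $z^{a_1+\dots+a_i-ij}$, for all $i$ and $j$ such that the exponent is positive.

The conditions with $j=0$, together with $\chi(-z)=\pm\chi(z)$, force $\chi$ to be the characteristic polynomial of $X_0$. Hence $B\otimes V$ splits into generalized eigenspaces of $X$. After a faithfully flat extension of $B$, we can conjugate $X$ by an element of $G(B)$ so that they become the generalized eigenspaces of $X_0$. The characteristic polynomial of each block is then that of $X_0$, by uniqueness of coprime factorization.

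Apply \eqref{zero} and \eqref{nonzero} to minors and Pfaffians lying within one block of $K$. For the eigenvalue zero we get the conditions of the nilpotent case. For an eigenvalue $\mu\neq0$ we get those of Weyman's theorem. Thus $X$ is a point of a product of reduced orbit closures, and this product lies in $\bar O$. Proposition \ref{classical} is proved.

\section{Generating function of quantum minors}\label{sGen}

\subsection{The function $\Delta$}

The algebra $\U$ has generators $\hat\xi$, $\xi\in\g$, with $[\hat\xi,\hat\zeta]=t\widehat{[\xi,\zeta]}$. Modulo $t$, we identify $\hat\xi$ with the function $\frac12\Tr(\xi X)$. Tensor products will be completed $t$-adically. The sign $\doteq$ means equality up to a non-zero constant factor.

Let $\theta=(\theta_1,\theta_2)$ and $\eta=(\eta_1,\eta_2)$ be rows of vectors of $V$ whose coordinates are independent anticommuting variables. Bilinear forms are extended to them keeping the order of the odd factors. Put
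$$
\tau_{\al\beta}=(\theta_\al,\theta_\beta),\qquad(\eta,\theta)=\sum_\al(\eta_\al,\theta_\al),
$$
so that $\tau^\top=-\ep\tau$. For $2\times2$ matrices write $x\cdot y=\sum x_{\al\beta}y_{\al\beta}$.

Let $b$ and $p$ be generic $2\times2$ matrices with $b^\top=\ep b$ and $p^\top=-\ep p$. Let $\theta^\dagger$ send $v\in V$ to the column with entries $(\theta_\al,v)$. Then $\xi=\theta b^{-1}\theta^\dagger$ is an element of $\g$ with nilpotent coefficients. Its Cayley transform is
\begin{equation}\label{cayley}
\gamma=\frac{1+t\xi/2}{1-t\xi/2}=1+t\,\theta S^{-1}\theta^\dagger,\qquad S=b-\tfrac t2\tau .
\end{equation}
Put $\pi(\gamma)=\exp\bigl(t^{-1}\widehat{\log\gamma}\bigr)$. By the Campbell--Hausdorff formula, $\pi$ is multiplicative on group elements congruent to $1$ modulo $t$ times nilpotents. Define the Berezin integral
\begin{equation}\label{Delta}
\Delta=\int\pi(\gamma)\exp\Bigl(\tfrac12\,p\cdot\tau-(\eta,\theta)\Bigr)\,d\theta .
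\end{equation}
It is a $G$-invariant element of $\U\otimes\Lambda[\eta]\otimes R$, where $R=\C(b,p)$.

At $t=0$ the integral is Gaussian, with exponent $\frac12\sum(\theta_\al,(p-\ep b^{-1}X)_{\al\beta}\theta_\beta)-(\eta,\theta)$. The matrix $bp$ is traceless, so $(bp)^2=z^2$ with $z^2=-\det(bp)$. Hence
\begin{equation}\label{Delta0}
\Delta|_{t=0}\doteq\det(p)^{N/2}z^{-N}\chi(z)\exp\Bigl(\pm\tfrac12\bigl\langle(bp-\ep X)^{-1}b\bigr\rangle\Bigr),
\end{equation}
where $\langle Q\rangle=\sum(\eta_\al,Q_{\al\beta}\eta_\beta)$. For a skew matrix $x$ we always take $\det(x)^{1/2}=x_{12}$.

Consider the subrings
$$
R_0=\C[b,p],\qquad R_1=R_0[(\det b)^{-1},(\det p)^{-1}]
$$
of $R$. A series is \emph{$R_i$-regular} if its coefficients lie in $R_i$.

The \emph{$R_i$-polar coefficients} of an element of $\U\otimes\Lambda[\eta]\otimes R$ are obtained by taking the coefficient of a monomial in $\eta$ and applying a linear functional on $R$ that vanishes on $R_i$. They all lie in a left ideal of $\U$ exactly when the element is $R_i$-regular modulo that ideal.

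\subsection{Matrix differential operators}

For $x=b$ or $p$, let $\partial_x$ be the matrix of constant vector fields such that $\partial_xe^{x\cdot y/2}=y\,e^{x\cdot y/2}$ for all $y$ of the same symmetry as $x$. Put
$$
T=b+\tfrac t2\partial_p,\qquad T'=p+\tfrac t2\partial_b .
$$
The entries of each matrix commute among themselves, and
\begin{equation}\label{CCR}
[T'_{\al\beta},T_{\gamma\delta}]=\kappa\,\delta_{\al\delta}\delta_{\beta\gamma},\qquad\kappa=\ep t .
\end{equation}
Both matrices are invertible on $R[[t]]$, by geometric series. If $b$ is skew, $\det(T)^{1/2}$ is defined by the binomial series, and likewise $\det(T')^{1/2}$ if $p$ is skew. Acting on $\Delta$, the operator $\det T$ inserts $\det(b+\frac t2\tau)=\det S$ under the integral.

For $\mu\in\C[[t]]$ put $T'_\mu=T'+\mu T^{-1}$. The pair $T,T'_\mu$ satisfies the same commutation relations as $T,T'$. For any of these matrices $M$, let $\si_M$ be the substitution $\eta\mapsto\eta M$:
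$$
\si_M\bigl(\Psi(\eta)f\bigr)=\Psi(\eta M)f,\qquad\Psi\in\Lambda[\eta],\ f\in R[[t]].
$$
An \emph{alternating word} is a product in which factors of the two kinds
$$
\mathcal S=\det(T)^s\si_T,\qquad\mathcal S'=\det(T'_\mu)^{s'}\si_{T'_\mu}
$$
alternate. The exponents and $\mu$ may vary from factor to factor. In the next lemma, $\eta$ denotes the row of multiplication operators.

\begin{lemma}\label{conj}
Let $\Q$ be an alternating word.
\begin{enumerate}
\item[(i)] The coordinates of $\Q\eta\Q^{-1}$ preserve $R_1$-regular series. If all $\mu$ in $\Q$ are zero, they also preserve $R_0$-regular series.
\item[(ii)] If $\Q$ is a product of pairs $\mathcal S\mathcal S'$, then $\Q\,\si_T\si_{T'_\mu}\Q^{-1}$ preserves $R_1$-regular series for every $\mu$.
\end{enumerate}
The same holds with the roles of $T$ and $T'$ exchanged.
\end{lemma}
\begin{proof}
Let $\mathcal N_{\al\beta}=\sum_v\eta^v_\beta\,\partial/\partial\eta^v_\al$, where $v$ runs over the coordinates of $V$. Put
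$$
Y=TT'-\kappa\mathcal N,\qquad Y'=T'T+\kappa\mathcal N .
$$
From \eqref{CCR} we get
$$
[Y_{\al\beta},(\eta T)_\gamma]=0,\quad
[Y_{\al\beta},\eta_\gamma]=-\kappa\delta_{\al\gamma}\eta_\beta,\quad
[(TT')_{\al\beta},(\eta T')_\gamma]=-\kappa\delta_{\al\gamma}(\eta T')_\beta .
$$
Since $Y=TT'$ in degree zero in $\eta$, it follows that $Y\si_T=\si_T\,TT'$ and $TT'\,\si_{T'}=\si_{T'}Y$. Exchanging $T$ with $T'$ changes the sign of $\kappa$ and gives the analogous identities for $Y'$.

Conjugation by powers of the determinants shifts $TT'$, $T'T$, $Y$, $Y'$ by scalars. So does replacing $T'$ by $T'_\mu$. With $c$ standing for various scalars, conjugation therefore acts as follows:
$$
\begin{array}{llll}
\mathcal S:&\eta\mapsto\eta T,&TT'\mapsto Y+c,&Y'\mapsto T'T+c,\\[2pt]
\mathcal S':&\eta\mapsto\eta T'_\mu,&T'T\mapsto Y'+c,&Y\mapsto TT'+c .
\end{array}
$$
Writing $\eta T'_\mu=\eta T^{-1}(TT'+\mu)$, we see that $\mathcal S\mathcal S'$ sends $\eta$ to $\eta(Y+c)$ and $Y$ to $Y+c$. In the same way, $\mathcal S'\mathcal S$ sends $\eta$ to $\eta(Y'+c)$ and $Y'$ to $Y'+c$.

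Hence $\Q\eta\Q^{-1}$ is one of
$$
\eta\,q(Y),\qquad\eta\,q(Y'),\qquad\eta T'_\mu\,q(TT'),\qquad\eta T\,q(T'T),
$$
with $q$ a monic polynomial. This proves (i).

The operator $\Phi=\si_T\si_{T'_\mu}$ commutes with $Y$, is the identity in degree zero in $\eta$, and satisfies $\Phi\eta=\eta(Y+\mu)\Phi$. So $\tilde\Phi=\Q\Phi\Q^{-1}$ has the first two properties, and
$$
\tilde\Phi\,\eta\,q(Y)=\eta\,q(Y)(Y+c)\tilde\Phi .
$$
The matrix $q(Y)$ is invertible, because $q(bp)$ is invertible over $R$. Therefore $\tilde\Phi\eta=\eta(Y+c)\tilde\Phi$, and (ii) follows by induction on the degree in $\eta$.

The last assertion follows from the symmetry between $T$ and $T'$.
\end{proof}

\section{Removing a column}\label{sCol}

\subsection{Dual pairs}

Let $V'$ be a space of dimension $N'$ with a non-degenerate form of sign $-\ep$. Let $\g'$, $\U'$, $\Delta'$ be the corresponding objects. We write $\psi,\eta',\tau'$ in place of $\theta,\eta,\tau$, and we take $(p,b)$ in place of $(b,p)$. Then the operators $T,T'$ of $V'$ are our $T',T$.

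For $A\in\Hom(V,V')$ put $a(v,v')=(Av,v')$. Let $W=\C[\Hom(V,V')][[t]]$, with the Moyal product $\star$ of the bracket
$$
\{a(v,v'),a(w,w')\}=(v,w)(v',w').
$$
There is a homomorphism $\phi\colon\U\to W$ sending $\hat\xi$ to the quadratic function with $\{\phi(\hat\xi),a(v,v')\}=a(\xi v,v')$. Similarly, there is $\phi'\colon\U'\to W$. At $t=0$ they are the pullbacks along $A\mapsto\pm A^*A$ and $A\mapsto\pm AA^*$.

For $\Psi=\sum\Psi_k(\eta')\otimes x_k$ with $x_k\in\U'$, put
$$
\Psi^\sharp=\sum\Psi_k(-A\eta)\star\phi'(x_k),
$$
where $\Psi_k(-A\eta)$ is computed with the undeformed product. This operation commutes with $T$, $T'$ and the substitutions $\si_M$.

\begin{propn}\label{howe}
The element $\phi\bigl(\det(T)^{N'/2}\Delta\bigr)$ is $R_0$-regular, and
\begin{equation}\label{transfer}
(\Delta')^\sharp\doteq e^{\varpi}\det(T')^{-N/2}\,\si_{T'}\det(T)^{N'/2}\phi(\Delta),
\end{equation}
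where $\varpi=\frac12\sum p_{\al\beta}(\eta_\al,\eta_\beta)=\frac12(\eta T',\eta)$.
\end{propn}
\begin{proof}
We use the standard formula for the Moyal exponential of a quadratic function, see \cite{H}. For the Cayley transform $\gamma$ of $t\xi$ it reads
$$
\phi(\pi(\gamma))=\det\nolimits_V(1-t\xi/2)^{N'/2}\,e^{\phi(\hat\xi)},
$$
with the ordinary exponential on the right. Since $\theta$ is odd, $\det_V(1-t\xi/2)=\det b/\det S$.

Put $a(\theta,\psi)=\sum_\al a(\theta_\al,\psi_\al)$, and consider the Gaussian integral
$$
\Gamma=\int\exp\bigl(\tfrac12\,b\cdot\tau'+a(\theta,\psi)\bigr)\,d\psi .
$$
Integration by parts allows us to replace $\sum_\beta b_{\al\beta}(v',\psi_\beta)$ by $a(\theta_\al,v')$ under the integral. This gives $\{\Gamma,a(v,v')\}=a(\xi v,v')\Gamma$, so $\Gamma\doteq\det(b)^{N'/2}e^{\phi(\hat\xi)}$. Thus $\det(S)^{N'/2}\phi(\pi(\gamma))\doteq\Gamma$, and
\begin{equation}\label{sym}
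\phi\bigl(\det(T)^{N'/2}\Delta\bigr)\doteq\iint\exp\Bigl(\tfrac12p\cdot\tau+\tfrac12b\cdot\tau'+a(\theta,\psi)-(\eta,\theta)\Bigr)d\psi\,d\theta .
\end{equation}
The right-hand side is polynomial in $b$ and $p$, which proves the first claim.

Exchange $V$ with $V'$ and replace $\theta$ by $-\theta$. We find that $\phi'\bigl(\det(T')^{N/2}\Delta'\bigr)$ is given by the same integral, with $(\eta',\psi)$ in place of $(\eta,\theta)$. Hence
$$
\det(T')^{N/2}(\Delta')^\sharp\doteq\iint e^{\frac12p\cdot\tau+\frac12b\cdot\tau'}\;e^{a(\eta,\psi)}\star e^{a(\theta,\psi)}\,d\psi\,d\theta .
$$
The Moyal product under the integral equals
$$
\exp\Bigl(a(\theta+\eta,\psi)-\tfrac t2\sum(\eta_\al,\theta_\beta)\tau'_{\al\beta}\Bigr).
$$
Now shift $\theta$ to $\theta-\eta$. The sum $\sum(\eta_\al,\eta_\beta)\tau'_{\al\beta}$ vanishes, because the two matrices have opposite symmetry. The total exponent becomes
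$$
\varpi+\tfrac12p\cdot\tau+\tfrac12b\cdot\tau'+a(\theta,\psi)-\bigl(\eta(p+\tfrac t2\tau'),\theta\bigr).
$$
Since $\partial_b$ inserts $\tau'$, the integral is $e^\varpi\si_{T'}$ applied to \eqref{sym}. As $\varpi$ commutes with $T'$, this gives \eqref{transfer}. The two expressions for $\varpi$ agree, again by opposite symmetry.
\end{proof}

\subsection{Parabolic induction}

Let $V=V_+\oplus V''\oplus V_-$, where $V_\pm$ are dual isotropic subspaces of dimension $a$ and $V''$ is orthogonal to both. Accordingly,
$$
\g=\n^-\oplus gl(V_+)\oplus\g''\oplus\n^+,
$$
where $\n^+$ is the nilradical of the stabilizer of $V_+$. Let $\U''$ and $\Delta''$ correspond to $V''$.

Let $\pr\colon\U\to\U''$ be the projection along $\n^-\U+\U\n^+$, followed by the character $\hat\zeta\mapsto-\ep\mu\Tr_{V_+}\zeta$ of $gl(V_+)$.

\begin{propn}\label{parab}
Write $\eta=\eta_++\eta''+\eta_-$. Then
$$
\pr\Delta\doteq\det(T'_\mu)^a\exp\bigl(-(\eta_+,\eta_-(T'_\mu)^{-1})\bigr)\,\Delta''(\eta'').
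$$
\end{propn}
\begin{proof}
The operator on the right is polynomial in the entries of $T'_\mu$, since it is the Gaussian integral computed below. So both sides are polynomial in $\mu$ at each order in $t$. It therefore suffices to take $\mu=\kappa s$ with $s\in\mathbb Z$. In that case $T'_\mu=\det(T)^{-s}T'\det(T)^s$.

Put $u_{\al\beta}=(\theta_{-,\al},\theta_{+,\beta})$, so that $\tau=\tau''+u-\ep u^\top$. Write the block Gauss decomposition of \eqref{cayley} as $\gamma=n^-\,l\,n^+$. Then $\pr\pi(\gamma)=\pr\pi(l)$.

The $V_+$-block of $l$ is $1+t\theta_+S^{-1}\theta^\dagger|_{V_+}$, with determinant $\det S/\det(S+tu)$. The Schur complement formula gives the $V''$-block
$$
\gamma''=1+t\,\theta''(S+tu)^{-1}\theta''^\dagger .
$$
Moreover,
$$
S+tu=b''-\tfrac t2\tau'',\qquad b''=b+\tfrac t2(u+\ep u^\top).
$$
The character sends $\pi$ of the $V_+$-block to its determinant raised to the power $-s$. Hence
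$$
\pr\bigl(\det(S)^s\pi(\gamma)\bigr)=\det(b''-\tfrac t2\tau'')^s\,\pi(\gamma'').
$$
The right-hand side is the corresponding expression for $V''$, with $b$ shifted to $b''$. This shift is the operator $\exp(\frac t2u\cdot\partial_b)$. Also $\frac12p\cdot\tau=\frac12p\cdot\tau''+p\cdot u$. Therefore
$$
\pr\bigl(\det(T)^s\Delta\bigr)\doteq\int e^{u\cdot T'-(\eta_+,\theta_-)-(\eta_-,\theta_+)}\,d\theta_+\,d\theta_-\;\det(T)^s\Delta'' .
$$
The Gaussian integral is a constant multiple of $\det(T')^a\exp\bigl(-(\eta_+,\eta_-T'^{-1})\bigr)$. It remains to apply $\det(T)^{-s}$.
\end{proof}

\section{Quantum orbits}\label{sQO}

Let $O$ be the orbit of an arbitrary element $X_0\in\g$, with $d_0,\dots,d_m$ as in Section \ref{sCl}.

List the columns of the chosen non-zero eigenvalues, one eigenvalue after another and each in non-increasing order. Let $a_1,\dots,a_k$ be their lengths. For the $r$-th column take any $\mu_r\in\C[[t]]$ whose constant term is the corresponding eigenvalue.

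Put $T_i=T$ for even $i$ and $T_i=T'$ for odd $i$. The operators attached to the columns are
\begin{align*}
\Theta_i&=\det(T_i)^{-d_{i-1}/2}\,\si_{T_i}\det(T_{i-1})^{d_i/2},&&i=1,\dots,m,\\
D_r&=\si_{T_m}\det(T^{(r)})^{-a_r}\,\si_{T^{(r)}},\qquad T^{(r)}=T_{m+1}+\mu_rT_m^{-1},&&r=1,\dots,k .
\end{align*}
An odd $d_i$ occurs only for orthogonal $i$. Then $T_{i\pm1}$ is skew at $t=0$, so all the powers are defined.

\begin{thm}\label{main}
Let $I\subset\U$ be the left ideal generated by the $R_0$-polar coefficients of
\begin{equation}\label{rel1}
\det(T_{i-1})^{d_i/2}\,\Theta_{i-1}\cdots\Theta_1\,\Delta,\qquad i=1,\dots,m,
\end{equation}
and the $R_1$-polar coefficients of
\begin{equation}\label{rel2}
D_r\cdots D_1\,\Theta_m\cdots\Theta_1\,\Delta,\qquad r=1,\dots,k .
\end{equation}
Then $I$ is two-sided and $G$-stable, $\U/I$ is flat over $\C[[t]]$, and $\U/(I+t\U)=\C[\bar O]$. Thus $\U/I$ is a $G$-equivariant quantization of the Kirillov--Kostant--Souriau bracket on $\bar O$.
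\end{thm}

\begin{proof}
The generators span a $G$-stable subspace, so $I$ is $G$-stable and two-sided. The rest takes four steps.

\medskip
\emph{Step 1: the reduction of $I$ modulo $t$ contains the ideal of $\bar O$.}
Put $t=0$ and $B=\U/(I+t\U)$. By \eqref{Delta0} and induction on $i$, expression \eqref{rel1} becomes a constant multiple of
$$
\det(T_{i-1})^{d_i/2}\det(T_i)^{d_{i-1}/2}\,z^{-N}\chi(z)\exp\Bigl(\pm\tfrac12\bigl\langle C^i(C-\ep X)^{-1}T_i^{-1}\bigr\rangle\Bigr),
$$
where $C=T_{i-1}T_i$. Over $B$ this is a polynomial in $b$ and $p$, so we may restrict it to curves.

For orthogonal $i$, take
$$
T_{i-1}=\begin{pmatrix}0&z\\-z&0\end{pmatrix},\qquad T_i=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$
The exponent is $\pm z^i(\eta_1,(z-\ep X)^{-1}\eta_2)$. The coefficients in $\eta$ are, up to constants, the functions $z^{d_i-N+ij}M_j$.

For symplectic $i$, take
$$
T_{i-1}=\begin{pmatrix}1&0\\0&-z^2\end{pmatrix},\qquad T_i=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\eta_2=0 .
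$$
The exponent is $\pm\frac12z^{i-1}K^-$ evaluated on $(\eta_1,\eta_1)$. The coefficients are, up to constants, the functions $z^{d_i-N+(i-1)j}P_j$. Thus \eqref{zero} holds over $B$.

Now let $C=T_mT_{m+1}$. At $t=0$, the operator $D_s$ replaces $\eta$ by $\eta(C+\mu_s)$. Since $T_mC^\top=-CT_m$, it multiplies the exponent by $\mu_s^2-z^2$. Up to a unit of $R_1$, it multiplies the prefactor by $(\mu_s^2-z^2)^{-a_s}$. Restrict \eqref{rel2} to a curve with antidiagonal $b,p$ and $C=\operatorname{diag}(z,-z)$. We find that $\prod_{s\leq r}(z^2-\mu_s^2)^{j-a_s}M_j$ has no poles for $z\neq0$. This gives \eqref{nonzero}, and Proposition \ref{classical} applies.

\medskip
\emph{Step 2: a criterion for flatness.}
It suffices to find a left ideal $\ga\supset I$ such that $\U/\ga$ has no $t$-torsion and the reduction of $\ga$ modulo $t$ vanishes at some point of $O$.

Indeed, put $\tilde I=\bigcap_{g\in G}g\ga$. Then $I\subset\tilde I$, the quotient $\U/\tilde I$ has no $t$-torsion, and $\tilde I$ vanishes on $O$ modulo $t$. By Step 1, both $I$ and $\tilde I$ reduce to the ideal of $\bar O$. Hence
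$$
\tilde I=I+(\tilde I\cap t\U)=I+t\tilde I .
$$
Since $\U$ is Noetherian and complete, Nakayama's lemma gives $\tilde I=I$.

We construct $\ga$ by induction on $N$, for both signs $\ep$ at once. The case $N=0$ is trivial.

\medskip
\emph{Step 3: the case $m>0$.}
Let $V'=X_0V$ with the form $(X_0u,X_0v)=(u,X_0v)$. Let $O'$ be the orbit of $X_0|_{V'}$. Its data are $d_1,\dots,d_m$ and the same pairs $(a_r,\mu_r)$. By induction, the corresponding ideal $I'\subset\U'$ is a quantization on $O'$.

The map $A_0=X_0\colon V\to V'$ is surjective, with $\pm A_0^*A_0\in O$ and $\pm A_0A_0^*\in O'$. Invert a maximal minor that is non-zero at $A_0$. Let $W^\circ$ be the Moyal algebra of the resulting affine open set.

On this set the stabilizers in $\g'$ are zero, so the moment map $A\mapsto\pm AA^*$ is smooth and hence flat. Apply $W^\circ\otimes_{\U'}$ to a resolution of $\U'/I'$ by free modules of finite rank. Modulo $t$, the result is exact in positive degrees. So $W^\circ/W^\circ\star\phi'(I')$ has no $t$-torsion. Put
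$$
\ga=\phi^{-1}\bigl(W^\circ\star\phi'(I')\bigr).
$$
Then $\U/\ga$ has no $t$-torsion, and $\ga$ vanishes modulo $t$ at one of the points $\pm A_0^*A_0$.

It remains to show that $I\subset\ga$. For \eqref{rel1} with $i=1$, this is the first claim of Proposition \ref{howe}. Every other expression in \eqref{rel1} and \eqref{rel2} has the form $\Q'\Theta_1\Delta$, where $\Q'\Delta'$ is one of the defining expressions for $I'$. By \eqref{transfer},
$$
\phi(\Q'\Theta_1\Delta)\doteq\exp\bigl(-\Q'\varpi\Q'^{-1}\bigr)\,(\Q'\Delta')^\sharp .
$$
The last factor is regular modulo $W^\circ\star\phi'(I')$, with respect to the relevant ring $R_0$ or $R_1$.

Write $\Q'=\Q\det(T')^s$, where $\Q$ and $\Q\si_{T'}$ are alternating words. The operator $\varpi$ commutes with $\det(T')^s$. It is bilinear in $\eta$ and $\eta T'=\si_{T'}\eta\si_{T'}^{-1}$. By Lemma \ref{conj}(i), the nilpotent operator $\Q'\varpi\Q'^{-1}$ preserves regularity, and so does its exponential. Hence the polar coefficients lie in $\ga$.

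\medskip
\emph{Step 4: the case $m=0$.}
Let $\nu$ be the constant term of $-\ep\mu_1$. The space $V_+=\ker(X_0-\nu)$ is isotropic of dimension $a_1$. The element induced by $X_0$ on $V''\simeq V_+^\perp/V_+$ has data $(a_r,\mu_r)$, $r\geq2$. Let $O''$ be its orbit and $I''\subset\U''$ the corresponding ideal, which is a quantization by induction.

For a parameter $\mu$, let $\ga_\mu$ be the left ideal generated by $\n^+$, by $I''$, and by the elements $\hat\zeta+\ep\mu\Tr_{V_+}\zeta$, $\zeta\in gl(V_+)$. By the Poincar\'e--Birkhoff--Witt theorem,
\begin{equation}\label{PBW}
\U/\ga_\mu\simeq S(\n^-)\otimes\U''/I''
\end{equation}
has no $t$-torsion. Modulo $t$, it is the algebra of functions on $x_\mu+\bar O''+\n^+$. Here $x_\mu$ acts on $V_\pm$ by the constant term of $\mp\ep\mu$ and on $V''$ by zero. For $\mu=\mu_1$ this variety contains $X_0$. So it suffices to show that $I\subset\ga_{\mu_1}$.

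Let $\mu_1=\mu$ vary, and put $\Q=D_r\cdots D_2$. By Proposition \ref{parab},
$$
\pr(\Q D_1\Delta)\doteq\exp\bigl(-\Q\si_T\,\varpi_\mu\,(\Q\si_T)^{-1}\bigr)\,\bigl(\Q\si_T\si_{T'_\mu}\Q^{-1}\bigr)\,\Q\Delta'',
$$
where $\varpi_\mu=(\eta_+T'_\mu,\eta_-)$.

The series $\Q\Delta''$ is $R_1$-regular modulo $I''$. The middle operator preserves $R_1$-regularity by Lemma \ref{conj}(ii). The exponential does so by Lemma \ref{conj}(i), applied to the words $\Q\si_T$ and $\Q\si_T\si_{T'_\mu}$. Hence the span $E$ of the $R_1$-polar coefficients of $\Q D_1\Delta$ satisfies $\pr E\subset I''$.

Suppose first that $\mu$ is a non-zero complex number and is not an eigenvalue on $O''$. The group $N^+=\exp\n^+$ preserves both $E$ and $\ga_\mu$. Assume that the image of $E$ in \eqref{PBW} is non-zero. Divide it by the largest possible power of $t$ and reduce modulo $t$. We get a non-zero $N^+$-stable space of functions on $x_\mu+\bar O''+\n^+$. These functions vanish on $x_\mu+\bar O''$, because $\pr E\subset I''$ and $\U''/I''$ has no $t$-torsion.

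But every element of $x_\mu+\bar O''$ acts invertibly on $\n^+$, so
$$
N^+(x_\mu+\bar O'')=x_\mu+\bar O''+\n^+ .
$$
This is a contradiction. Thus $E\subset\ga_\mu$ for all but finitely many $\mu\in\C$.

Finally, expand the image of $\Q D_1\Delta$ in a topological basis of \eqref{PBW}, in monomials in $\eta$, and in powers of $t$. The coefficients are rational functions of $b$, $p$ and $\mu$. Their denominators are products of $\det b$, $\det p$, $z^2-\mu^2$, and $z^2-\mu_s(0)^2$ with $s\geq2$. They lie in $R_1$ for almost all $\mu\in\C$, and none of these factors depends on $\mu$ alone. Hence they lie in $R_1[\mu]$. Substituting the series $\mu_1$ for $\mu$ gives $I\subset\ga_{\mu_1}$, which completes the proof.
\end{proof}

\begin{corollary}
Let $O$ be nilpotent. The $R_0$-polar coefficients of \eqref{rel1} that are given by functionals supported in a single degree in $b$ are polynomial in $t$. At $t=1$ they generate a two-sided ideal of $U(\g)$ whose associated graded is the ideal of $\bar O$. If $\bar O$ is irreducible, this ideal is completely prime and primitive.
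\end{corollary}
\begin{proof}
Give $t$, $\hat\xi$ and $b$ degree one, and give $p$ degree zero. Then $\Delta$, $T$ and $T'$ are homogeneous, and so is each coefficient in $\eta$ of \eqref{rel1}. Thus $I$ is generated by the indicated homogeneous elements of the Rees algebra of $U(\g)$. By Theorem \ref{main}, their quotient is graded and free over $\C[t]$, with fiber $\C[\bar O]$ at $t=0$. This gives the statement about the associated graded.

If $\bar O$ is irreducible, the quotient at $t=1$ is a domain on which the center of $U(\g)$ acts by scalars. A prime ideal of $U(\g)$ with a central character is primitive.
\end{proof}

Let us derive \eqref{example}. Take $\ep=-1$, $d=d_1$ and $\beta=b_{12}$, and define $L$ by $\hat\xi=\frac12\Tr(\xi L)$. Then $\hat\xi=-f/\beta$ and $\xi^3=r^2\beta^{-2}\xi$, so
$$
\det(S)^{d/2}\pi(\gamma)=\bigl(\beta+\tfrac{tr}2\bigr)^{\frac d2-\frac f{tr}}\bigl(\beta-\tfrac{tr}2\bigr)^{\frac d2+\frac f{tr}} .
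$$
The integral transform in \eqref{Delta} is invertible and does not involve $b$. So the relation \eqref{rel1} with $i=1$ says that this series has no negative powers of $\beta$. The coefficient of $\beta^{-1}$ is a polynomial of degree $d+1$ in $f$ that vanishes when both exponents are non-negative integers. It is therefore proportional to the product in \eqref{example}.

\begin{remark}
We have worked with the full orthogonal group. If an orbit of $O(N,\C)$ splits into two orbits of $SO(N,\C)$, as it does for very even partitions, Theorem \ref{main} quantizes the union of their closures and does not separate them. We also leave open the analogous explicit relations, in the reflection equation algebra, for non-semisimple conjugacy classes of $G$. A natural approach would be to find $q$-analogs of Propositions \ref{howe} and \ref{parab}.
\end{remark}

\end{document}
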